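\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\Sym}{\mathfrak{S}_Q}
\newcommand{\vt}{\vartheta}

\title{Efficiency of maximum likelihood in a dynamic stochastic block model\\ without exact recovery of the classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
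We study the dynamic stochastic block model in which $n$ nodes move between latent classes according to independent Markov chains, and a graph is observed at each of $T$ time steps. For a parameter without label symmetry, we prove that the maximum likelihood estimator of the connectivity and transition matrices is asymptotically normal, with the covariance it would have if the classes were observed, as soon as the expected degree tends to infinity. The number of time steps is arbitrary, and the degree condition is necessary. The parametric rates already hold when the degree exceeds a constant. The variational estimator has the same limit when the degree exceeds a multiple of $\log(nT)$. We also treat finitely many time steps with varying connectivity. This includes the static model, where asymptotic normality was known for degrees much larger than $\log n$.
\end{abstract}

\section{Introduction}

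Many networks are recorded repeatedly, and the roles of their nodes change from one record to the next. A standard model for such data, due to Yang et al.~\cite{Yang} and developed by Matias and Miele~\cite{MM}, draws each graph from a stochastic block model (SBM, \cite{HLL}) and lets the class of each node follow a Markov chain. Its parameters are a connectivity matrix $\pi$ and a transition matrix $\Gamma$. They are usually estimated by a variational approximation of the maximum likelihood estimator (MLE).

For a single graph, Celisse et al.~\cite{CDP} proved consistency of the MLE and of the variational estimator of $\pi$. Bickel et al.~\cite{BCCZ} proved asymptotic normality when the expected degree divided by $\log n$ tends to infinity. Brault et al.~\cite{BKM} extended this to latent block models and pointed out the role of symmetric parameters, and Mariadassou and Tabouy~\cite{MT} treated sampled networks. These proofs work in regimes where all the labels can be recovered. Tang et al.~\cite{TCP} obtained efficient spectral estimators in denser graphs. For degrees diverging arbitrarily slowly, Liu et al.~\cite{LWY} recently showed that variational EM has the optimal misclassification exponent. Their bound on the relative error of $\pi$ is the inverse square root of the degree, and is not meant to be sharp.

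For dynamic graphs, much of the theory concerns clustering or estimation of edge probabilities under smoothness conditions~\cite{Pensky,PZ,KV}. The closest work to ours is that of Longepierre and Matias~\cite{LM}, who consider the Markov model with dense graphs and $\log T=o(n)$. Up to an arbitrarily slowly diverging factor, they obtain the rate $n^{-1/4}$ for the MLE and the variational estimator of $\pi$. They obtain the rate $\sqrt{\log n/(nT)}$ for $\Gamma$ under the hypothesis, which they leave open, that the error on $\pi$ is of smaller order than $\sqrt{\log(nT)}/n$.

In this paper the connection probabilities are of order $\rho\in(0,1]$, so that the degrees are of order $d=n\rho$. We prove the following, with no restriction on $T$.
\begin{itemize}
\item If $d$ exceeds a constant, the MLE of $\pi$ has error $O_\PP(\sqrt\rho/n)$. For $\rho=1$, this replaces $n^{-1/4}$ by $n^{-1}$ under the assumptions of~\cite{LM} and proves their hypothesis.
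\item If moreover the parameter has no label symmetry, the errors are $O_\PP(\sqrt\rho/(n\sqrt T))$ for $\pi$ and $O_\PP(1/\sqrt{nT})$ for $\Gamma$.
\item For such a parameter, the MLE is asymptotically as precise as with observed classes if and only if $d\to\infty$. The variational estimator shares this property when $d\ge C\log(nT)$.
\end{itemize}
To our knowledge, no limit law was available for these estimators in the dynamic model, and the last statement is new even for a single graph.

Exact recovery is impossible when $d=o(\log n)$, and also in dense graphs when $T$ is very large. We therefore estimate the complete-data sufficient statistics rather than the labels. The proof has three steps. First, on one or two graphs, we classify each node three times independently, learn the misclassification probabilities from the disagreements, and invert them. This combines the refinement step of community detection (see~\cite{GMZZ}), the identifiability of latent class models from three views~\cite{DS,AMR}, and the usual correction for noisy labels (see~\cite{NDRT}). Second, we pass from two graphs to $T$ graphs by hypercontractivity, as in the decoupling estimates of Guerra et al.~\cite{GRS}. Third, we conclude by the method of Ibragimov and Has'minskii~\cite{IH} and the principle of Le Cam and Yang~\cite{LY} on the preservation of local asymptotic normality, whose relevance to the SBM was noted in~\cite{BCCZ}.

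Section~\ref{sec:model} sets out the model. Sections~\ref{sec:mle} and~\ref{sec:var} state the results for the MLE and the variational estimator, and Section~\ref{sec:proofs} proves them. Appendix~\ref{app:finite} deals with the finite time case and Appendix~\ref{app:tech} with the technical lemmas.

\section{Model and notation}\label{sec:model}

\subsection{Dynamic stochastic block model}

Fix $Q\ge2$, let $n,T\ge2$, and write $[Q]=\{1,\dots,Q\}$. The paths $Z_i=(Z_i^1,\dots,Z_i^T)$, $i\in[n]$, are independent stationary Markov chains on $[Q]$, with transition matrix $\Gamma=(\gamma_{ql})$ and stationary law $\alpha=\alpha(\Gamma)$. Given $Z=(Z_i^t)$, the edges $X^t_{ij}=X^t_{ji}$, for $i<j$ and $t\in[T]$, are independent Bernoulli variables with means $\pi_{Z_i^tZ_j^t}$. Only $X=(X^t_{ij})$ is observed. We write
\[
\pi=\rho S,\qquad d=n\rho,\qquad \theta=(\Gamma,S),
\]
where $S$ is symmetric and $\rho\in(0,1]$. Both $\rho$ and $T$ may vary with $n$. The true value $\theta^*=(\Gamma^*,S^*)$ is fixed, and $\PP_*,\EE_*$ refer to it.

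For a permutation $\sigma\in\Sym$, let $S_\sigma=(S_{\sigma(q)\sigma(l)})$, and define $\pi_\sigma,\alpha_\sigma,\Gamma_\sigma,\theta_\sigma$ likewise. The law of $X$ is the same under $\theta$ and $\theta_\sigma$. For an array, $|\cdot|$ is the Euclidean norm and $\|\cdot\|_\infty$ the largest absolute entry. For a random variable, $\|\cdot\|_k$ is the $L^k$ norm.

\subsection{Assumptions}

Given $\delta,\zeta>0$, let $\Theta$ be the set of parameters with $\gamma_{ql}\ge\delta$ and $S_{ql}\in[\zeta,1-\zeta]$ for all $q,l$. On $\Theta$ we have $\alpha_q\ge\delta$, and $\alpha(\Gamma)$ is smooth. We use three assumptions.
\begin{enumerate}
\item The rows of $S^*$ are pairwise distinct.
\item $\theta^*\in\Theta$.
\item The identity is the only $\sigma\in\Sym$ with $\alpha^*_\sigma=\alpha^*$ and $S^*_\sigma=S^*$.
\end{enumerate}
Assumptions 1 and 2 are in force throughout. For $\rho=1$ they are those of~\cite{LM}. Assumption 3 is invoked explicitly when needed. It holds, for instance, if the diagonal entries of $S^*$ are distinct.

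\begin{remark}
A condition like Assumption 3 is needed in any result on $\Gamma$. Take $Q=2$, $S_{11}=S_{22}$ and $\gamma_{11}=\gamma_{22}=p$. Exchanging the two labels at all even times turns $p$ into $1-p$ and leaves the law of $X$ unchanged. This difficulty with affiliation models is discussed in~\cite{MM}.
\end{remark}

The letters $c,C,d_0$ denote positive constants that may change from line to line. They depend only on $Q,\delta,\zeta,\theta^*$ and on the exponent $k$ when there is one, and never on $n,T,\rho$. Since $d\le n$, the condition $d\ge d_0$ also makes $n$ large.

\subsection{Finite time case}\label{sub:finite}

When $T$ is fixed, we also consider the model of~\cite{MM}, in which graph $t$ has its own connectivity $\pi^t=\rho S^t$. For $T\ge2$, the parameter is $(\Gamma,S^1,\dots,S^T)$, with the bounds above and with a diagonal common to all the $S^t$. As in~\cite{LM}, we assume that the true diagonal entries are distinct. For $T=1$, the parameter is $(\alpha,S)$ with $\alpha_q\ge\delta$, and we make Assumptions 1--3. This is the static SBM. In the finite time case, constants may depend on $T$.

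\subsection{Likelihood}

Let $\ell(\theta)=\log\PP_\theta(X)$, and let $\hat\theta$ maximize $\ell$ over $\Theta$. The observed and complete likelihood ratios are
\[
R(\theta)=e^{\ell(\theta)-\ell(\theta^*)},\qquad R_c(\theta)=\PP_\theta(X,Z)/\PP_*(X,Z),
\]
so that $R(\theta)=\EE_*[R_c(\theta)\mid X]$. We use the local coordinates
\[
u=u(\theta)=\big(\sqrt{nT}\,(\Gamma-\Gamma^*),\ \sqrt{ndT}\,(S-S^*)\big).
\]
They range over the Euclidean space of pairs $(g,h)$, where $g$ has zero row sums and $h$ is symmetric. Its dimension is denoted by $D$.

Let $V$ be the gradient of $\log R_c$ with respect to $u$ at $u=0$, and $\cI$ its covariance under $\PP_*$. Write $\dot\alpha$ for the derivative of $\alpha(\Gamma)$ at $\Gamma^*$ in the direction $g$. For $u=(g,h)$,
\begin{align}
u\cdot V&=\frac1{\sqrt{nT}}\sum_{i}\Bigg[\frac{\dot\alpha_{Z_i^1}}{\alpha^*_{Z_i^1}}+\sum_{t<T}\frac{g_{Z_i^tZ_i^{t+1}}}{\gamma^*_{Z_i^tZ_i^{t+1}}}\Bigg]
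+\frac1{\sqrt{ndT}}\sum_{t,\,i<j}\frac{h_{Z_i^tZ_j^t}\big(X^t_{ij}-\pi^*_{Z_i^tZ_j^t}\big)}{S^*_{Z_i^tZ_j^t}\big(1-\pi^*_{Z_i^tZ_j^t}\big)},\label{eq:score}\\
u\cdot\cI u&=\frac1T\sum_q\frac{\dot\alpha_q^2}{\alpha_q^*}+\frac{T-1}T\sum_{q,l}\frac{\alpha_q^*g_{ql}^2}{\gamma^*_{ql}}
+\frac{n-1}{2n}\sum_{q,l}\frac{\alpha_q^*\alpha_l^*h_{ql}^2}{S^*_{ql}(1-\pi^*_{ql})}.\label{eq:info}
\end{align}
The eigenvalues of $\cI$ lie in $[c,C]$. The vector $\cI^{-1}V$ is the first-order term of the MLE that one would compute if $Z$ were observed.

\section{Rates and efficiency of the maximum likelihood estimate}\label{sec:mle}

\subsection{Connectivity parameter}

We begin with a bound that allows symmetric parameters.

\begin{theorem}\label{th:pi}
For every $k\ge1$ there are $c,C,x_0,d_0$ such that, whenever $d\ge d_0$ and $x\ge x_0$,
\[
\PP_*\Big(\min_{\sigma\in\Sym}\|\hat\pi_\sigma-\pi^*\|_\infty\ge\frac{x\sqrt\rho}{n}\Big)\le C(1+cx^2)^{-kT}.
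\]
\end{theorem}

\subsection{Latent transition matrix and joint limit law}

Under Assumption 3, we always label an estimator so as to minimize $|u(\theta_\sigma)|$ over $\sigma$.

\begin{theorem}\label{th:rate}
Suppose that Assumption 3 holds. For every $k\ge1$ there are $c,C,d_0$ such that, whenever $d\ge d_0$ and $x\ge0$,
\[
\PP_*\big(|u(\hat\theta)|\ge x\big)\le C(1+cx^2/T)^{-kT}\le C(1+cx^2)^{-k}.
\]
In particular, $\|\hat\Gamma-\Gamma^*\|_\infty=O_\PP(1/\sqrt{nT})$ and $\|\hat\pi-\pi^*\|_\infty=O_\PP(\sqrt\rho/(n\sqrt T))$.
\end{theorem}

This covers bounded degrees, as well as a fixed large $n$ with $T\to\infty$. Our main result identifies the limit when the degree diverges.

\begin{theorem}\label{th:main}
Suppose that Assumption 3 holds and that $\theta^*$ is in the relative interior of $\Theta$. Along any sequence $(n,T,\rho)$ with $d\to\infty$, and for every $M>0$,
\begin{equation}\label{eq:lan}
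\sup_{|u(\theta)|\le M}\Big|\ell(\theta)-\ell(\theta^*)-u\cdot V+\tfrac12u\cdot\cI u\Big|=o_\PP(1).
\end{equation}
Moreover,
\begin{equation}\label{eq:eff}
u(\hat\theta)=\cI^{-1}V+o_\PP(1),\qquad \cI^{1/2}u(\hat\theta)\Rightarrow\mathcal N(0,I_D).
\end{equation}
\end{theorem}

The observed model is thus locally asymptotically normal with the complete-data information, and the MLE is efficient. Inverting~\eqref{eq:info} and using~\eqref{eq:lan} gives the following explicit form.

\begin{corollary}
Under the conditions of Theorem~\ref{th:main}, the variables
\[
n\sqrt{\frac{T\alpha_q^*\alpha_l^*}{(1+\ind_{q=l})\,\pi^*_{ql}(1-\pi^*_{ql})}}\;(\hat\pi_{ql}-\pi^*_{ql}),\qquad q\le l,
\]
converge jointly to independent standard normal variables, and $2(\ell(\hat\theta)-\ell(\theta^*))\Rightarrow\chi^2_D$. If also $T\to\infty$, the rows of $\sqrt{nT}(\hat\Gamma-\Gamma^*)$ converge to independent centered Gaussian vectors, independent of the previous limits. Row $q$ has covariance $\big(\gamma^*_{ql}(\ind_{l=l'}-\gamma^*_{ql'})/\alpha^*_q\big)_{l,l'}$.
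\end{corollary}

The condition $d\to\infty$ cannot be weakened.

\begin{proposition}\label{pr:nec}
Along any sequence with $d$ bounded, $\EE_*|V-\EE_*[V\mid X]|^2$ stays bounded away from $0$, and no function of $X$ equals $\cI^{-1}V+o_\PP(1)$.
\end{proposition}

In the finite time case we define $u,V,\cI,D$ in the same way, with $(S^t)_t$ in place of $S$, and with $\alpha$ in place of $\Gamma$ if $T=1$.

\begin{theorem}\label{th:finite}
Theorems~\ref{th:rate} and~\ref{th:main} and Proposition~\ref{pr:nec} hold in the finite time case. In particular, in the static SBM with an interior parameter satisfying Assumptions 1--3, the MLE of $(\alpha,\pi)$ satisfies~\eqref{eq:eff} if and only if $n\rho\to\infty$.
\end{theorem}

\begin{remark}
Our estimators are global maximizers over a compact set. For $\rho=1$ this is the closure of the set used in~\cite{LM}. In the sparse case it presupposes the order of magnitude of the edge density, whereas~\cite{BCCZ} maximize without constraint. Theorems~\ref{th:pi} and~\ref{th:rate} apply to any estimator in $\Theta$ whose likelihood is at least that of $\theta^*$.
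\end{remark}

\section{Variational estimators}\label{sec:var}

Following~\cite{MM,LM}, let
\[
\cJ(\theta)=\ell(\theta)-\min_{\mathbb Q}\mathrm{KL}\big(\mathbb Q,\PP_\theta(\cdot\mid X)\big),
\]
where $\mathbb Q$ ranges over the laws under which $Z_1,\dots,Z_n$ are independent, possibly inhomogeneous, Markov chains. The variational estimator $\tilde\theta$ maximizes $\cJ$ over $\Theta$.

\begin{theorem}\label{th:var}
There are constants $c,C_0$ such that the following holds along any sequence with $d\ge C_0\log n$.
\begin{enumerate}
\item[(i)] $\min_\sigma\|\tilde\pi_\sigma-\pi^*\|_\infty=O_\PP(\sqrt\rho/n)$.
\item[(ii)] Under Assumption 3, $|u(\tilde\theta)|^2=O_\PP(1+nTe^{-cd})$.
\item[(iii)] Under the conditions of Theorem~\ref{th:main}, if $d\ge C_0\log(nT)$, then $\tilde\theta$ satisfies~\eqref{eq:eff}.
\end{enumerate}
The same is true in the finite time case.
\end{theorem}

For $\rho=1$, part (iii) allows $T$ to be exponential in $n$, which includes the regime of~\cite{LM}. We do not know whether its logarithmic condition is necessary.

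\section{Proofs of main results}\label{sec:proofs}

We use the Hoeffding, Bernstein and Efron--Stein inequalities (see~\cite{BLM}). We also use Burkholder's inequality in the following form: for martingale differences $\phi_i$ and $k\ge2$,
\begin{equation}\label{eq:burk}
\Big\|\sum_i\phi_i\Big\|_k\le C\Big(\sum_i\|\phi_i\|_k^2\Big)^{1/2}.
\end{equation}
The Hellinger affinity of two laws is $\aff(P,P')=\sum_x\sqrt{P(x)P'(x)}$. By Cauchy--Schwarz, for every event $E$,
\begin{equation}\label{eq:test}
\aff(P,P')\le\sqrt{P(E^c)}+\sqrt{P'(E)}.
\end{equation}
Let $\Theta^+$ be defined like $\Theta$, with $\delta/2$ and $\zeta/2$. As $\delta$ and $\zeta$ are arbitrary, every bound proved on $\Theta$ also holds on $\Theta^+$. For $d\ge d_0$, the unit $u$-ball around any point of $\Theta$ lies in $\Theta^+$. All lemmas are proved in Appendix~\ref{app:tech}. The first one collects standard facts about the complete model.

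\begin{lemma}\label{le:complete}
Let $d\ge1$. For $\theta\in\Theta$ and $k\ge2$,
\[
\EE_\theta|\nabla_u\log\PP_\theta(X,Z)|^k\le C,\qquad \EE_*R_c(\theta)^2\le e^{C|u(\theta)|^2}.
\]
If $n\to\infty$, then $\cI^{-1/2}V\Rightarrow\mathcal N(0,I_D)$, and $\log R_c=u\cdot V-\frac12u\cdot\cI u+o_\PP(1)$ uniformly on bounded sets of $u$.
\end{lemma}

\subsection{Short observation windows}\label{sub:window}

We first study a model with a fixed number $w$ of graphs, on which constants may depend. Its parameter is $\vt=(\mu,S^1,\dots,S^w)$. The paths $Z_i$ are independent with law $\mu$ on $[Q]^w$, whose marginals $\alpha^t$ have entries at least $\delta$. Graph $t$ has connectivity $\rho S^t$, with $S^t_{ql}\in[\zeta,1-\zeta]$. We fix $\vt^*$ such that each $S^{*t}$ has distinct rows. We call it \emph{asymmetric} if each pair $(\alpha^{*t},S^{*t})$ satisfies Assumption 3.

For $\tau=(\sigma^1,\dots,\sigma^w)\in\Sym^w$, let $\vt_\tau$ be obtained by applying $\sigma^t$ to the labels at time $t$. Set
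\[
\|\vt\|^2=n|\mu|^2+nd\sum_t|S^t|^2,\qquad \Delta(\vt)=\min_\tau\|\vt_\tau-\vt^*\|.
\]
The statistics constructed below may depend on $\vt^*$. They serve only in the proofs.

Given an integer $m\le n/6$, split the nodes into $A_1,A_2,A_3$, each of size $m$, and a remainder $B$. Let $A=A_1\cup A_2\cup A_3$. Let $\cF$ be generated by $Z$ and by the edges inside $A$ and inside $B$. The next lemma provides three conditionally independent guesses of each label in $B$.

\begin{lemma}\label{le:labels}
Let $m\rho\ge d_0$. There are an event $\cA\in\cF$ and labels $\xi^t_{is}\in[Q]$, for $i\in B$, $s\le3$, $t\le w$, all determined by $X$, with the following properties. For every $\vt$, there are $\cG\in\cF$ and an $\cF$-measurable $\tau=(\sigma^t)_t$ such that, with $\bar Z_i^t=(\sigma^t)^{-1}(Z_i^t)$:
\begin{enumerate}
\item[(i)] $\PP_\vt(\cG^c)\le Ce^{-cm}$, and on $\cG$ each class has at least $\delta|B|/2$ nodes in $B$ at each time.
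\item[(ii)] On $\cA\cap\cG$, the $\xi^t_{is}$ are independent given $\cF$, and
\[
\PP_\vt(\xi^t_{is}=l\mid\cF)=M^t_s(\bar Z_i^t,l),\qquad \|M^t_s-I\|_\infty\le Ce^{-cm\rho},
\]
for some $\cF$-measurable stochastic matrices $M^t_s$.
\item[(iii)] If $\vt=\vt^*$, then $\cG\subset\cA$. If in addition $\vt^*$ is asymmetric, then $\tau$ is the identity.
\end{enumerate}
\end{lemma}

For an array $y=(y_i^t)$ of row vectors in $\mathbb R^Q$, define $\bK(y)=(K^0,(K^{1,t},K^{2,t})_{t\le w})$ by
\[
K^0=\frac1{\sqrt n}\sum_{i\in B}y_i^1\otimes\dots\otimes y_i^w,\qquad
K^{1,t}=\frac1{\sqrt{nd}}\sum_{i\ne j\in B}X^t_{ij}\,y_i^t\otimes y_j^t,\qquad
K^{2,t}=\frac\rho{\sqrt{nd}}\sum_{i\ne j\in B}y_i^t\otimes y_j^t.
\]
Let $e_q$ be the $q$-th basis vector. Write $\bK$ for the value at $y_i^t=e_{Z_i^t}$, and $\bK_\tau$ for the value at $y_i^t=e_{\bar Z_i^t}$. These are the normalized sufficient statistics of the subgraphs on $B$. The next lemma is the central estimate: they can be recovered with an error much smaller than their fluctuations, however many labels are wrong.

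\begin{lemma}\label{le:debias}
Let $d\ge d_0$ and $m=\lceil n/\sqrt d\rceil$. There is a function $\hat\bK$ of $X$, with $|\hat\bK|\le Cn^2$, such that for every $\vt$ and $k\ge2$,
\[
\EE_\vt\big[\ind_{\cA\cap\cG}\,|\hat\bK-\bK_\tau|^k\big]\le Cd^{k/2}e^{-c\sqrt d}.
\]
\end{lemma}

With $\circ$ denoting the entrywise product, center the statistics by
\[
\Lambda_\vt(\bK)=\big(K^0-n^{-1/2}|B|\mu,\ (K^{1,t}-S^t\circ K^{2,t})_t\big).
\]
This map is $2$-Lipschitz in $\bK$. Let $U$ be the vector $\Lambda_{\vt^*}(\bK)$ computed with all of $[n]$ in place of $B$. The entries of $\Lambda_\vt(\bK)$ are normalized sums of centered terms that are independent, or independent given $Z$. Bernstein's inequality therefore gives
\begin{equation}\label{eq:mom}
\EE_\vt|\Lambda_\vt(\bK)|^k\le C,\qquad \EE_*|U|^k\le C.
\end{equation}

\begin{proposition}\label{pr:window}
Let $d\ge d_0$.
\begin{enumerate}
\item[(a)] For every $k\ge1$ and every $\vt$, the affinity between the laws of $X$ under $\vt$ and $\vt^*$ is at most $C\Delta(\vt)^{-k}$.
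\item[(b)] If $\vt^*$ is asymmetric, then $\|U-\EE_*[U\mid X]\|_2\le Cd^{-1/4}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $m$ as in Lemma~\ref{le:debias}. Then $m\ge\sqrt n$, so $\PP_\vt(\cG^c)\le Ce^{-c\sqrt n}$.

(a) Let $\Delta=\Delta(\vt)>0$ and $\Psi(\cdot)=\min_{\tau'}|\Lambda_{\vt^*_{\tau'}}(\cdot)|$. The function $\Psi$ is $2$-Lipschitz, and $\Psi(\bK_\tau)=\Psi(\bK)$. On $\cG$, all entries of $K^{2,t}$ are at least $c\sqrt{nd}$. Since $|B|\ge n/2$, there is $c_1>0$ such that on $\cG$, for all $\vt'$,
\[
|\Lambda_{\vt'}(\bK)-\Lambda_\vt(\bK)|\ge c_1\|\vt'-\vt\|.
\]
It follows that
\begin{align*}
\Psi(\hat\bK)&\ge c_1\Delta-|\Lambda_\vt(\bK)|-2|\hat\bK-\bK_\tau|&&\text{on }\cA\cap\cG,\text{ under }\vt,\\
\Psi(\hat\bK)&\le|\Lambda_{\vt^*}(\bK)|+2|\hat\bK-\bK_\tau|&&\text{on }\cG\subset\cA,\text{ under }\vt^*.
\end{align*}
Let $E=\cA\cap\{\Psi(\hat\bK)\le c_1\Delta/2\}$. By Markov's inequality, Lemma~\ref{le:debias} and~\eqref{eq:mom},
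\[
\PP_*(E^c)+\PP_\vt(E)\le C\Delta^{-2k}+Ce^{-c\sqrt n}\le C\Delta^{-2k},
\]
where the last step uses $\Delta\le Cn$. Now apply~\eqref{eq:test}.

(b) The vector $U-\Lambda_{\vt^*}(\bK)$ consists of the centered terms that involve a node of $A$. Its second moment is at most $Cm/n\le Cd^{-1/2}$. As $\tau$ is the identity,
\[
\EE_*|\hat\bK-\bK|^2\le Cde^{-c\sqrt d}+Cn^4e^{-c\sqrt n}\le Cd^{-1/2}.
\]
Hence $\|U-\Lambda_{\vt^*}(\hat\bK)\|_2\le Cd^{-1/4}$. The conditional expectation is the best approximation of $U$ by a function of $X$, so it does at least as well.
\end{proof}

\subsection{From windows to the whole sequence}\label{sub:whole}

We return to the dynamic model. By stationarity, each window $W^t=(Z^t,X^t,Z^{t+1},X^{t+1})$ follows the model of Section~\ref{sub:window}, with $w=2$ and
\[
\vt(\theta)=\big((\alpha_q\gamma_{ql})_{q,l},S,S\big).
\]
The windows are dependent, but the following bounds do not deteriorate with $n$.

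\begin{lemma}\label{le:decouple}
There is $p=p(\delta)\geq 2$ such that, under any $\theta\in\Theta$ and for all nonnegative $f_t$,
\[
\EE_\theta\prod_{t<T}f_t(W^t)\le\prod_{t<T}\|f_t(W^t)\|_p.
\]
For centered $f_t$, we have $\EE_\theta|\sum_tf_t(W^t)|^2\le C\sum_t\EE_\theta|f_t(W^t)|^2$.
\end{lemma}

Let $\vt^*=\vt(\theta^*)$ and $r(\theta)=\sqrt T\,\Delta(\vt(\theta))$.

\begin{lemma}\label{le:align}
Let $d\ge1$. The function $r$ is Lipschitz in $u$, with a constant $C_1$. The set $\{r\le s\}$ is a union of at most $(Q!)^2$ sets of $u$-diameter at most $Cs$. We have $\sqrt{ndT}\min_\sigma|S_\sigma-S^*|\le r(\theta)$. Under Assumption 3, we also have $\min_\sigma|u(\theta_\sigma)|\le Cr(\theta)$.
\end{lemma}

\begin{proposition}\label{pr:sup}
For every $k\ge1$ there are $c,C,x_0,d_0$ such that, if $d\ge d_0$,
\[
\EE_*\sup_{\theta\in\Theta:\ r(\theta)\ge x}R(\theta)^{1/(2D)}\le C(1+cx^2/T)^{-kT}
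\]
for all $x\ge x_0\sqrt T$. Under Assumption 3, this holds for all $x\ge0$.
\end{proposition}

\begin{proof}
For $\theta\in\Theta^+$, let $\aff_T(\theta)$ be the affinity between the laws of $(X^1,\dots,X^T)$ under $\theta$ and $\theta^*$. Write $\Delta=\Delta(\vt(\theta))$, and let $k'$ be an integer to be chosen in the last step.

\paragraph{Two time steps.}
Proposition~\ref{pr:window}(a), with exponent $2k'+1$, gives an $x_1$ such that
\begin{equation}\label{eq:aff2}
\aff_2(\theta)\le(1+c\Delta^2)^{-k'}
\end{equation}
whenever $\Delta\ge x_1$. We show that under Assumption 3 this also holds when $\Delta\le x_1$.

In this step, take $T=2$. By Lemma~\ref{le:align}, we may relabel $\theta$ so that $|u(\theta)|\le C\Delta$. Lemma~\ref{le:complete} then gives $\|R_c-1\|_2\le C\Delta$ under $\PP_*$. The mean $\EE_\theta U$ has components
\[
\sqrt n\,(\mu-\mu^*)\qquad\text{and}\qquad\tfrac{n-1}{n}\sqrt{nd}\;\alpha_q\alpha_l(S_{ql}-S^*_{ql}),
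\]
so $|\EE_\theta U|\ge c\Delta$. Let $\hat U=\EE_*[U\mid X]$. Since $\EE_*\hat U=\EE_*U=0$, Proposition~\ref{pr:window}(b) gives
\[
|\EE_\theta\hat U-\EE_\theta U|=\big|\EE_*[(R_c-1)(\hat U-U)]\big|\le C\Delta d^{-1/4}.
\]
After increasing $d_0$, we get $|\EE_\theta\hat U|\ge c\Delta$. Also, $\EE_\theta|\hat U|^2\le\|R_c\|_2\|U\|_4^2\le C$. Factor the difference of the two laws of $X$ as the difference times the sum of their square roots. Cauchy--Schwarz then gives
\[
c\Delta^2\le|\EE_\theta\hat U-\EE_*\hat U|^2\le4\big(1-\aff_2(\theta)\big)\big(\EE_\theta|\hat U|^2+\EE_*|\hat U|^2\big).
\]
Thus $\aff_2(\theta)\le e^{-c\Delta^2}$, which implies~\eqref{eq:aff2} with a smaller $c$.

\paragraph{All time steps.}
Let $L_t$ be the likelihood ratio of $\theta$ to $\theta^*$ for the pair $(X^t,X^{t+1})$, and let $F=\prod_{t<T}L_t^{1/(2p)}$. Apply Lemma~\ref{le:decouple} under $\theta^*$ to $F$ and under $\theta$ to $1/F$. Both $\EE_*F$ and $\EE_\theta F^{-1}$ are at most $\aff_2(\theta)^{(T-1)/p}$. By Cauchy--Schwarz, whenever~\eqref{eq:aff2} holds,
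\begin{equation}\label{eq:affT}
\aff_T(\theta)\le\big(\EE_*F\cdot\EE_\theta F^{-1}\big)^{1/2}\le\big(1+c\,r(\theta)^2/T\big)^{-k'T/(2p)}.
\end{equation}

\paragraph{Supremum over a ball.}
Consider $f=R^{1/(2D)}$ as a function of $u$. We have $\nabla\ell(\theta)=\EE_\theta[\nabla\log\PP_\theta(X,Z)\mid X]$. Jensen's inequality and Lemma~\ref{le:complete} therefore give
\begin{equation}\label{eq:grad}
\EE_*|\nabla f|^{2D}=(2D)^{-2D}\,\EE_\theta|\nabla\ell|^{2D}\le C,\qquad\EE_*f\le\aff_T(\theta)^{1/D}.
\end{equation}
By Morrey's inequality~\cite[Section 5.6]{Evans}, a $C^1$ function on a ball of radius $h$ in $\mathbb R^D$ differs at the center from its average by at most $Ch^{1/2}$ times the $L^{2D}$ norm of its gradient on that ball.

Let $\mathcal B$ be a unit ball centered in $\Theta$, let $\mathcal B'$ be the concentric ball of radius $1/2$, and let $a=\sup_{\mathcal B}\aff_T$. For $h\le1/2$,
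\[
\sup_{\mathcal B'}f\le Ch^{1/2}\|\nabla f\|_{L^{2D}(\mathcal B)}+Ch^{-D}\int_{\mathcal B}f.
\]
Take expectations, with $h=a^{2\nu}/2$ and $\nu=1/(D(2D+1))$. This yields
\begin{equation}\label{eq:ball}
\EE_*\sup_{\mathcal B'}f\le C\big(h^{1/2}+h^{-D}a^{1/D}\big)\le Ca^\nu.
\end{equation}

\paragraph{Summation over shells.}
Choose $k'$ with $\nu k'/(2p)\ge k+D+2$, and let $x_0=2\max(x_1,C_1)$. By Lemma~\ref{le:align}, the shell $\Theta\cap\{s\le r<s+1\}$ is covered by $C(1+s)^D$ balls of radius $1/2$ centered in it. If $s\ge2C_1$, then $r\ge s/2$ on the concentric unit balls. Hence~\eqref{eq:affT} and~\eqref{eq:ball} give
\[
\EE_*\sup_{\Theta\cap\{s\le r<s+1\}}f\le C(1+s)^D(1+cs^2/T)^{-(k+D+2)T}.
\]
This is valid for $s\ge x_0\sqrt T$, and for $s\ge2C_1$ under Assumption 3. For $s<2C_1$ it follows from~\eqref{eq:ball} with $a\le1$, after increasing $C$, because $(1+cs^2/T)^T\le e^{cs^2}$. Sum over $s=x,x+1,\dots$, and use $(1+cs^2/T)^T\ge1+cs^2$ to absorb the factor $(1+s)^D$.
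\end{proof}

\subsection{Proof of Theorems~\ref{th:pi} and~\ref{th:rate}}

Let $\check\theta$ be any estimator in $\Theta$, and let $y\ge0$. For $x$ as in Proposition~\ref{pr:sup}, Markov's inequality gives
\begin{equation}\label{eq:near}
\PP_*\big(r(\check\theta)\ge x,\ \ell(\check\theta)\ge\ell(\theta^*)-y\big)\le Ce^{y/(2D)}(1+cx^2/T)^{-kT}.
\end{equation}
Take $\check\theta=\hat\theta$ and $y=0$. By Lemma~\ref{le:align}, the event in Theorem~\ref{th:pi} implies $r(\hat\theta)\ge x\sqrt T$, and the event in Theorem~\ref{th:rate} implies $r(\hat\theta)\ge x/C$. \qed

\subsection{Proof of Theorem~\ref{th:main}}

\paragraph{The score is nearly observable.}
Let $U^t$ be the vector $U$ of the window $W^t$. By~\eqref{eq:score},
\[
V=T^{-1/2}\sum_{t<T}\mathsf L_tU^t
\]
for some deterministic linear maps $\mathsf L_t$ of norm at most $C$. Here window $t$ accounts for transition $t$ and graph $t+1$, and the first window also accounts for the initial law and graph $1$. Set
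\[
\hat V=T^{-1/2}\sum_{t<T}\mathsf L_t\,\EE_*[U^t\mid X^t,X^{t+1}].
\]
Proposition~\ref{pr:window}(b) and the second part of Lemma~\ref{le:decouple} give
\begin{equation}\label{eq:missing}
\EE_*|V-\hat V|^2\le Cd^{-1/2}\longrightarrow0.
\end{equation}

\paragraph{Expansion of the likelihood.}
Fix $u$ and let $Y=\exp(u\cdot\hat V-\frac12u\cdot\cI u)$, which is a function of $X$. By Lemma~\ref{le:complete} and~\eqref{eq:missing}, $R_c-Y\to0$ in probability and $\EE_*R_c^2\le C_u$. For every $b>0$, bounded convergence gives
\[
\EE_*|R-Y\wedge b|\le\EE_*|R_c-Y\wedge b|\le\EE_*(R_c-b)_++o(1)\le C_u/b+o(1).
\]
Since $Y$ is tight, letting $b\to\infty$ shows that $R-Y\to0$ in probability.

By~\eqref{eq:grad} and Morrey's inequality, the $1/2$-H\"older seminorm of $R^{1/(2D)}$ on $\{|u|\le M\}$ is bounded in probability. The same is true of $Y^{1/(2D)}$. So $R^{1/(2D)}-Y^{1/(2D)}\to0$ uniformly on this ball, in probability. As $\sup_{|u|\le M}|\log Y|$ is tight, we may take logarithms. Together with~\eqref{eq:missing}, this proves~\eqref{eq:lan}.

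\paragraph{Location of the maximum.}
Let $u^0=\cI^{-1}V$. It is tight, so with probability tending to one it corresponds to some $\theta^0\in\Theta$. Consider any estimator $\check\theta$ such that
\begin{equation}\label{eq:approxmax}
\check u=u(\check\theta)=O_\PP(1),\qquad\ell(\check\theta)-\ell(\theta^*)\ge\tfrac12u^0\cdot\cI u^0-o_\PP(1).
\end{equation}
Then~\eqref{eq:lan} gives $(\check u-u^0)\cdot\cI(\check u-u^0)\le o_\PP(1)$, so that $\check u=u^0+o_\PP(1)$. The MLE satisfies~\eqref{eq:approxmax}, by Theorem~\ref{th:rate} and by~\eqref{eq:lan} at $\theta^0$. Lemma~\ref{le:complete} gives the limit law. \qed

\subsection{Proof of Proposition~\ref{pr:nec}}

Constants here may depend on the bound on $d$. Let $F=(g,0)\cdot V$, where $g_{11}=1$, $g_{12}=-1$ and the other entries vanish. For a site $a=(i,t)$ with $t\ge2$, let $\mathcal H_a$ be generated by $X$ and all labels except $Z_i^t$. Set
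\[
\phi_a=F-\EE_*[F\mid\mathcal H_a],\qquad G=\sum_a\phi_a.
\]
Then $|\phi_a|\le C/\sqrt{nT}$, $\EE_*[G\mid X]=0$ and $\EE_*[FG]=\sum_a\EE_*\phi_a^2$.

Consider the event that node $i$ is isolated at time $t$, that $Z_i^{t-1}=1$, and that $Z_i^{t+1}=1$ if $t<T$. It belongs to $\mathcal H_a$. Its probability is at least $c$, because $(1-\rho(1-\zeta))^n\ge\zeta^d$. On this event, every value of $Z_i^t$ has conditional probability at least $\delta^2\zeta^d/Q$, and the values $1$ and $2$ give values of $F$ at least $1/\sqrt{nT}$ apart. Hence $\EE_*[FG]\ge c$.

We bound $\EE_*G^2$ by a device used by Chatterjee~\cite{Chatterjee}. For $b\ne a$, let $\phi_b^a$ be $\phi_b$ with the label at $a$ replaced by $1$. It is $\mathcal H_a$-measurable, so $\EE_*[\phi_a\phi_b]=\EE_*[\phi_a(\phi_b-\phi_b^a)]$. If $b=(j,t)$, this replacement multiplies the conditional weights of $Z_j^t$ by factors within $\exp(\pm C(X^t_{ij}+\rho))$. Therefore
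\[
|\phi_b-\phi_b^a|\le C(X^t_{ij}+\rho)/\sqrt{nT}.
\]
If $b=(i,t\pm1)$, the difference is at most $C/\sqrt{nT}$. For all other $b$ it is zero. Summing gives $\EE_*G^2\le C(1+d)$. Consequently,
\[
c\le\EE_*\big[(F-\EE_*[F\mid X])\,G\big]\le C\,\|F-\EE_*[F\mid X]\|_2.
\]

Finally, $\EE_*F^4\le C$ by~\eqref{eq:burk}. If some function of $X$ approximated $F$ in probability, its truncations would approximate $F$ arbitrarily well in $L^2$. This contradicts the last display. \qed

\subsection{Proof of Theorem~\ref{th:var}}

Let $\Xi=-\log\PP_*(Z\mid X)\ge0$, evaluated at the true labels. The variational family contains the point masses. As in~\cite{BCCZ}, it follows that $\log\PP_\theta(X,Z)\le\cJ(\theta)\le\ell(\theta)$. Hence, for every $\theta\in\Theta$,
\begin{equation}\label{eq:sandwich}
\ell(\tilde\theta)\ge\cJ(\tilde\theta)\ge\cJ(\theta)\ge\ell(\theta^*)+\log R_c(\theta)-\Xi.
\end{equation}

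\begin{lemma}\label{le:entropy}
If $d\ge d_0$, then $\EE_*\Xi\le CT(1+ne^{-cd})$. Under Assumption 3, $\EE_*\Xi\le CnTe^{-cd}$.
\end{lemma}

Choose $C_0\ge2/c$, with $c$ from this lemma, and large enough that $d\ge d_0$. Then $ne^{-cd}\le1$. Taking $\theta=\theta^*$ in~\eqref{eq:sandwich} gives $\ell(\tilde\theta)\ge\ell(\theta^*)-\Xi$. We use~\eqref{eq:near} with $k=1$.

(i) For $b>0$ and $M\ge x_0$,
\[
\PP_*\big(r(\tilde\theta)\ge M\sqrt T\big)\le C/b+C\big(e^{b/(2D)}/(1+cM^2)\big)^T.
\]
This is uniformly small if we choose first $b$ and then $M$ large. Apply Lemma~\ref{le:align}.

(ii) Let $v=1+nTe^{-cd}\le2T$. By concavity, $(1+cM^2v/T)^T\ge(1+2cM^2)^{v/2}$. Hence
\[
\PP_*\big(r(\tilde\theta)\ge M\sqrt v\big)\le C/b+C\big(e^{b/D}/(1+2cM^2)\big)^{v/2},
\]
and we conclude in the same way.

(iii) Now $\EE_*\Xi\le C/(nT)\to0$, and $u(\tilde\theta)$ is tight by (ii). Apply~\eqref{eq:sandwich} with $\theta=\theta^0$ and expand $\log R_c$ by Lemma~\ref{le:complete}. This shows that $\tilde\theta$ satisfies~\eqref{eq:approxmax}. \qed

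\appendix

\section{Proofs for the finite time case}\label{app:finite}

We prove Theorem~\ref{th:finite} and the last assertion of Theorem~\ref{th:var}. The whole observation is now one window, with $w=T$ and $\vt(\theta)=(\mu,S^1,\dots,S^T)$, where $\mu$ is the law of a path. The assumptions of Section~\ref{sub:finite} imply that each $S^{*t}$ has distinct rows and that $\vt^*$ is asymmetric.

Lemmas~\ref{le:complete} and~\ref{le:entropy} hold with the same proofs. So does Lemma~\ref{le:align}, with $(Q!)^T$ sets. In its proof, for $T\ge2$, the common diagonal of the $S^t$ replaces the pair $(\alpha,S)$ and shows that $\Delta\ge c\sqrt n$ unless $\sigma^1=\dots=\sigma^T$. For $T=1$ there is only one permutation.

Proposition~\ref{pr:window}(a) gives $\aff_T\le C(1+r^2)^{-k'}$ for every $k'$. This replaces~\eqref{eq:affT}, and the last two steps of the proof of Proposition~\ref{pr:sup} then give its conclusion for all $x\ge0$. The score $V$ is a bounded linear function of $U$, so Proposition~\ref{pr:window}(b) gives~\eqref{eq:missing} with $\hat V=\EE_*[V\mid X]$. The proofs of Theorems~\ref{th:rate}, \ref{th:main} and~\ref{th:var} use nothing else.

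The proof of Proposition~\ref{pr:nec} is unchanged for $T\ge2$. For $T=1$, use the sites $(i,1)$, the event that $i$ is isolated, and $F=n^{-1/2}\sum_i(\ind_{Z_i=1}/\alpha_1^*-\ind_{Z_i=2}/\alpha_2^*)$. \qed

\section{Proofs of technical lemmas}\label{app:tech}

\subsection{Proof of Lemma~\ref{le:complete}}

The complete score at $\theta$ has the form~\eqref{eq:score}. Its first part is a martingale with $nT$ increments bounded by $C/\sqrt{nT}$, to which~\eqref{eq:burk} applies. Given $Z$, its second part is a sum of independent centered terms bounded by $C/\sqrt{ndT}$, with total variance at most $C$. Bernstein's inequality applies to it. This proves the moment bound.

For $\EE_*R_c^2$, integrate first over the edges and then backwards along each path. Each edge contributes a factor at most $1+C\rho|S-S^*|^2$. Each transition and each initial state contributes at most $1+C|\Gamma-\Gamma^*|^2$. The product is at most $e^{C|u|^2}$.

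The Hessian of $\log R_c$ at $u=0$ has mean $-\cI$. Its variance given $Z$ is $O(1/(ndT))$. Its mean given $Z$ changes by $O(1/n)$ when one path is changed, so this mean has variance $O(1/n)$ by Efron--Stein. The third derivatives are bounded by
\[
C(nT)^{-1/2}\Big(1+(ndT)^{-1}\sum_{t,\,i<j}X^t_{ij}\Big)=o_\PP(1).
\]
Taylor's formula gives the expansion.

For the limit law, pass to a subsequence along which $\cI$ converges. The first part of $V$ is a normalized sum of $n$ independent vectors with bounded fourth moments, so Lyapunov's theorem applies. The covariance of the second part given $Z$ concentrates around its mean, again by Efron--Stein. By Lindeberg's theorem, the law of the second part given $Z$ converges in probability to a fixed Gaussian law. The two parts are therefore asymptotically Gaussian and independent. \qed

\subsection{Proof of Lemma~\ref{le:labels}}

We work at one time step and drop $t$. Let $\kappa>0$ be the smallest $\|\cdot\|_\infty$-distance between two rows of $S^*$. Let $\epsilon>0$ be a small constant, with $d_0$ chosen afterwards. Constants multiplying $\epsilon$ below do not depend on it. Say that $z\in[Q]^A$ \emph{fits} $(\alpha,S)$ if its class frequencies are within $\epsilon$ of $\alpha$ and
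\[
\max_{I,J\subset A}\Big|\sum_{i\in I,\,j\in J,\,i\ne j}(X_{ij}-\rho S_{z_iz_j})\Big|\le\epsilon\rho|A|^2.
\]
Let $\cA$ be the event that, at each time, some labelling fits $(\alpha^*,S^*)$. Let $z$ be the first such labelling in a fixed order. Let $\cG$ be the event that, at each time, the true labels fit $(\alpha,S)$ and each class has frequency at least $\delta/2$ in each of $A_1,A_2,A_3,B$. Both events belong to $\cF$, and $\cG\subset\cA$ if $\vt=\vt^*$. The inequalities of Hoeffding and Bernstein, with a union bound over $I,J$, give
\[
\PP_\vt(\cG^c)\le Ce^{-c\epsilon^2m}+C4^{3m}e^{-c\epsilon^2m^2\rho}.
\]
This proves (i) for $m\rho\ge d_0$.

\paragraph{Two fits agree up to a permutation.}
Work on $\cA\cap\cG$. Let $I_{qa}=\{i\in A:z_i=q,\ Z_i=a\}$ and $v_{qa}=|I_{qa}|/|A|$. Apply both fits with $I=I_{qa}$ and $J=I_{lb}$, and subtract. This gives
\[
v_{qa}v_{lb}\,|S^*_{ql}-S_{ab}|\le2\epsilon+1/|A|\le3\epsilon.
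\]
For each $l$, choose $\sigma(l)$ with $v_{l\sigma(l)}\ge\delta/(2Q)$. Then, for all $q,a,l$,
\begin{equation}\label{eq:fit}
v_{qa}\,|S^*_{ql}-S_{a\sigma(l)}|\le C\epsilon,\qquad|S^*_{ql}-S_{\sigma(q)\sigma(l)}|\le C\epsilon.
\end{equation}
If $\sigma(q)=\sigma(q')$, rows $q$ and $q'$ of $S^*$ are within $2C\epsilon<\kappa$ of each other, so $q=q'$. Thus $\sigma$ is a permutation.

For $q'\ne q$, choose $l$ with $|S^*_{ql}-S^*_{q'l}|\ge\kappa$. Then $|S^*_{ql}-S_{\sigma(q')\sigma(l)}|\ge\kappa/2$, and~\eqref{eq:fit} gives $v_{q\sigma(q')}\le C\epsilon$. Hence $Z_i=\sigma(z_i)$ for all but $C\epsilon m$ nodes of $A$, and
\[
|\alpha_\sigma-\alpha^*|+|S_\sigma-S^*|\le C\epsilon.
\]
If $\vt=\vt^*$ is asymmetric and $\epsilon$ is small, this forces $\sigma$ to be the identity. We let $\sigma$ be the identity outside $\cA\cap\cG$. This proves (iii).

\paragraph{Classification of $B$.}
Let $A_{sl}=\{j\in A_s:z_j=l\}$. For $i\in B$, let $\xi_{is}$ be the index of the row of $S^*$ nearest in $\|\cdot\|_\infty$ to the vector
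\[
\Big(\frac1{\rho|A_{sl}|}\sum_{j\in A_{sl}}X_{ij}\Big)_{l\in[Q]}.
\]
Ties are broken by a fixed rule, and $\xi_{is}=1$ when the vector is undefined. Different triples $(i,s,t)$ use disjoint sets of edges between $A$ and $B$. So the $\xi^t_{is}$ are independent given $\cF$, and their laws depend on $i$ only through $\bar Z_i^t$.

On $\cA\cap\cG$ we have $|A_{sl}|\ge\delta m/4$. If $\bar Z_i=q$, coordinate $l$ of the vector has conditional mean within $C\epsilon<\kappa/4$ of $S^*_{ql}$. By Bernstein's inequality, it deviates from this mean by more than $\kappa/4$ with probability at most $2e^{-cm\rho}$. If no coordinate does so, then $\xi_{is}=q$. This proves (ii). \qed

\subsection{Proof of Lemma~\ref{le:debias}}

For $d\ge d_0$, we have $m\le n/6$ and $m\rho\ge\sqrt d$. Lemma~\ref{le:labels} thus applies, with $\|M_s^t-I\|_\infty\le\eta:=Ce^{-c\sqrt d}$.

\paragraph{Three views determine the error matrices.}
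Let $\mathcal D$ be the compact convex set of $x=(a,M_1,M_2,M_3)$, where $a$ is a probability vector with entries at least $\delta/2$ and the $M_s$ are stochastic matrices with $\|M_s-I\|_\infty\le\epsilon'$. Define
\[
\Phi(x)_{l_1l_2l_3}=\sum_qa_q\,M_1(q,l_1)M_2(q,l_2)M_3(q,l_3).
\]
We claim that, for a small enough constant $\epsilon'$,
\begin{equation}\label{eq:inj}
|x-x'|\le C|\Phi(x)-\Phi(x')|\qquad\text{for all }x,x'\in\mathcal D.
\end{equation}
Consider the derivative of $\Phi$ at $(a,I,I,I)$ in a direction $(\dot a,\dot M_1,\dot M_2,\dot M_3)$, where each $\dot M_s$ has zero row sums. For $l\ne q$, its entries $(l,q,q)$, $(q,l,q)$ and $(q,q,l)$ are $a_q\dot M_1(q,l)$, $a_q\dot M_2(q,l)$ and $a_q\dot M_3(q,l)$. They determine the three matrices $\dot M_s$. The entry $(q,q,q)$ equals $\dot a_q+a_q\sum_s\dot M_s(q,q)$, and so determines $\dot a_q$. The derivative therefore has a left inverse of norm at most $C$.

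This derivative is affine in $a$. Hence the average derivative of $\Phi$ along $[x',x]$ differs by $O(\epsilon')$ from the derivative at $((a+a')/2,I,I,I)$. This proves~\eqref{eq:inj}. We also take $\epsilon'$ small enough that the matrices in $\mathcal D$ have uniformly bounded inverses, and $d_0$ large enough that $\eta\le\epsilon'$.

\paragraph{The estimator.}
Let $\hat p^t$ be the empirical law of the triples $(\xi^t_{i1},\xi^t_{i2},\xi^t_{i3})$, $i\in B$. Let $\hat x^t$ minimize $|\hat p^t-\Phi(x)|$ over $\mathcal D$, and let $\hat M^t_1$ be its first matrix. Define
\[
\hat y_i^t=e_{\xi^t_{i1}}(\hat M^t_1)^{-1},\qquad\hat\bK=\bK(\hat y).
\]
The vectors $\hat y_i^t$ are bounded, so $|\hat\bK|\le Cn^2$.

From now on we condition on $\cF$ and work on $\cA\cap\cG$. Norms $\|\cdot\|_k$ are conditional. We have $\EE_\vt[\hat p^t\mid\cF]=\Phi(x^t)$, where $x^t\in\mathcal D$ consists of the frequencies of $\bar Z^t$ in $B$ and the matrices $M^t_s$. Each triple equals $(\bar Z_i^t,\bar Z_i^t,\bar Z_i^t)$ except with probability $C\eta$. Its centered indicator vector thus has $L^k$ norm at most $C\eta^{1/k}$. By the definition of $\hat x^t$, \eqref{eq:inj} and~\eqref{eq:burk},
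\begin{equation}\label{eq:Mhat}
\|\hat M^t_1-M^t_1\|_k\le C\|\hat p^t-\Phi(x^t)\|_k\le C\eta^{1/k}/\sqrt n.
\end{equation}

\paragraph{The error.}
Let $y_i^t=e_{\xi^t_{i1}}(M^t_1)^{-1}$. These vectors are independent and bounded, and
\[
\EE_\vt[y_i^t\mid\cF]=e_{\bar Z_i^t},\qquad\|y_i^t-e_{\bar Z_i^t}\|_k\le C\eta^{1/k}.
\]
The map $\bK(\cdot)$ has $\cF$-measurable coefficients. It is affine in each $y_i^t$ separately, because the sums exclude $i=j$. On bounded arrays, its Lipschitz constant in $y_i^t$ is at most $C\beta_i^t$, where
\[
\beta_i^t=\frac1{\sqrt n}+\frac1{\sqrt{nd}}\Big(d+\sum_{j\in B\setminus\{i\}}X^t_{ij}\Big).
\]
Put $\beta^2=\sum_{i,t}(\beta_i^t)^2$. Replace the vectors $e_{\bar Z_i^t}$ by the $y_i^t$ one at a time. The successive increments of $\bK(\cdot)$ are martingale differences, so~\eqref{eq:burk} gives
\[
\|\bK(y)-\bK_\tau\|_k\le C\eta^{1/k}\beta.
\]
Next, $|\hat y_i^t-y_i^t|\le C|\hat M_1^t-M_1^t|$ and $\sum_{i,t}\beta_i^t\le C\sqrt n\,\beta$. By~\eqref{eq:Mhat},
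\[
\|\bK(\hat y)-\bK(y)\|_k\le C\eta^{1/k}\beta.
\]
It remains to remove the conditioning. Each degree has $k$-th moment at most $Cd^k$, so $\EE_\vt(\beta_i^t)^k\le C(d/n)^{k/2}$. Minkowski's inequality gives $\EE_\vt\beta^k\le Cd^{k/2}$. The expectation in the lemma is therefore at most $C\eta\,d^{k/2}$. \qed

\subsection{Proof of Lemma~\ref{le:decouple}}

Let $P=\Gamma^{\otimes n}$ be the transition operator of $(Z^t)_t$, acting on $L^2(\alpha^{\otimes n})$. View $\alpha$ as a row vector. The matrix $\Gamma'=(\Gamma-\delta\ind\alpha)/(1-\delta)$ is stochastic, preserves $\alpha$, and satisfies
\[
\Gamma=\big((1-\delta)I+\delta\ind\alpha\big)\Gamma'.
\]
Thus $P=\mathsf N\,(\Gamma')^{\otimes n}$, where $\mathsf N$ is the noise operator that resamples each coordinate from $\alpha$ with probability $\delta$. The operator $(\Gamma')^{\otimes n}$ is a contraction of $L^2$ that preserves means.

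The general hypercontractivity theorem~\cite[Chapter 10]{OD} states the following for a product of finite probability spaces whose atoms all have mass at least $\lambda$. If $b>2$ and the correlation parameter of $\mathsf N$ is at most $(b-1)^{-1/2}\lambda^{1/2-1/b}$, then $\|\mathsf Ng\|_b\le\|g\|_2$. Here $\lambda=\delta$ and the correlation parameter is $1-\delta$. The condition holds for some $b=b(\delta)>2$, so $\|Pg\|_b\le\|g\|_2$.

Define $p'$ by $1/p'+1/b=1/2$. Let
\[
g_t(Z^t)=\EE_\theta\big[f_t(W^t)f_{t+2}(W^{t+2})\cdots\mid Z^t\big],
\]
with $g_t=1$ for $t\ge T$. By the Markov property, $g_t(Z^t)=\EE_\theta[f_t(W^t)(Pg_{t+2})(Z^{t+1})\mid Z^t]$. H\"older's inequality gives
\[
\|g_t\|_2\le\|f_t(W^t)\|_{p'}\|Pg_{t+2}\|_b\le\|f_t(W^t)\|_{p'}\|g_{t+2}\|_2.
\]
Iterating proves the inequality, with exponent $p'$, for the odd indices and for the even indices separately. Cauchy--Schwarz combines the two, with $p=2p'$.

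For centered $g$, we have $\|Pg\|_2\le(1-\delta)\|g\|_2$. So for $s<t$, the covariance of $f_s(W^s)$ and $f_t(W^t)$ is at most $(1-\delta)^{t-s-1}\|f_s(W^s)\|_2\|f_t(W^t)\|_2$ in absolute value. Summing proves the second assertion. \qed

\subsection{Proof of Lemma~\ref{le:align}}

The map $\Gamma\mapsto\mu=(\alpha_q\gamma_{ql})$ is Lipschitz, and so is its inverse $\gamma_{ql}=\mu_{ql}/\sum_{l'}\mu_{ql'}$. Hence
\[
c|u(\theta)-u(\theta')|\le\sqrt T\,\|\vt(\theta)-\vt(\theta')\|\le C|u(\theta)-u(\theta')|.
\]
This gives the first two assertions. The third is immediate from the definition of $r$.

For the last one, let $\tau=(\sigma,\sigma')$ attain $\Delta=\Delta(\vt(\theta))$. If $\sigma=\sigma'$, use the display with $\theta_\sigma$ and $\theta^*$. Otherwise, both $(\alpha_\sigma,S_\sigma)$ and $(\alpha_{\sigma'},S_{\sigma'})$ are within $C\Delta/\sqrt n$ of $(\alpha^*,S^*)$. So $(\alpha^*,S^*)$ is within $2C\Delta/\sqrt n$ of one of its nontrivial permutations, and Assumption 3 forces $\Delta\ge c\sqrt n$. Then
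\[
|u(\theta_\sigma)|^2/T\le Cn+nd|S_\sigma-S^*|^2\le C\Delta^2.\qquad\square
\]

\subsection{Proof of Lemma~\ref{le:entropy}}

Let $H$ denote Shannon entropy under $\PP_*$. We have $\EE_*\Xi=H(Z\mid X)\le\sum_tH(Z^t\mid X^t)$. Apply Lemma~\ref{le:labels} to graph $t$, with $w=1$ and $m=\lfloor n/6\rfloor$. For $i\in B$, the guess $\sigma(\xi_{i1})$ differs from $Z_i^t$ with probability at most $Ce^{-cd}$. Fano's inequality then gives $H(Z_i^t\mid X^t,\sigma)\le Ce^{-cd}$, with a smaller $c$. Therefore
\[
H\big((Z_i^t)_{i\in B}\mid X^t\big)\le H(\sigma)+Cne^{-cd}.
\]
We have $H(\sigma)\le\log Q!$ in general, and $H(\sigma)=0$ under Assumption 3. Since $|B|\ge n/2$, two choices of $B$ cover all the nodes. \qed

\end{document}
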